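\documentclass[10pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dto}{\xrightarrow{~d~}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\eff}{eff}

\title{On optimality of Chatterjee's rank correlation\\ against oscillating alternatives}
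\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The independence test based on Chatterjee's rank correlation $\xi_n$ is rate-suboptimal against smooth local alternatives. Since the population value $\xi$ is not weakly continuous, it is even powerless against some perfectly dependent ones. \citet{Cha24} left open whether it is efficient against local alternatives that oscillate. We prove that it is: there are such alternatives whose log-likelihood ratio is asymptotically an affine function of $\xi_n$, so that no test has larger power when the marginals are unknown.
More generally, we find the asymptotic power function of the test uniformly over all copulas. We also determine, with exact constants, the smallest value of $\xi$ that any test can detect when the conditional distributions oscillate at frequency $\omega$. It is of order $\sqrt{\omega}/n+\omega^2/n^{5/2}$, and Chatterjee's test attains this order if and only if $\omega$ is at least of order $n$.
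Finally, the test detects all functional relationships with $o(n^{5/4})$ monotone pieces, and no test improves on this order.
\end{abstract}

\section{Introduction}

Let $(X,Y)$ have continuous marginal distribution functions, and put $U=F_X(X)$ and $V=F_Y(Y)$. We identify the copula $C$ with the law of $(U,V)$ and write $\Pi$ for the independence copula. Sort a sample of size $n$ so that $U_{(1)}<\dots<U_{(n)}$. Let $V_{[i]}$ be the concomitant of $U_{(i)}$ and $R_i$ its rank. Chatterjee's rank correlation and its almost sure limit are
\begin{align}\label{defxi}
\xi_n=1-\frac{3}{n^2-1}\sum_{i=1}^{n-1}|R_{i+1}-R_i|
\qquad\text{and}\qquad
\xi(C)=6\int_0^1\Var\big(P(V\le v\mid U)\big)\de v;
\end{align}
see \citet{Cha21} and \citet{DSS13}. The limit is $0$ exactly under independence, and $1$ exactly when $Y$ is a function of $X$. Fix $\alpha\in(0,1)$. \emph{Chatterjee's test} $\varphi_n^\xi$ rejects independence if $\xi_n$ exceeds the $(1-\alpha)$-quantile of its law under $\Pi$.

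Most results on the power of this test are negative. Its power is trivial against classical $n^{-1/2}$-alternatives \citep{CB20,SDH22}. Under uniform regularity conditions it needs $\xi(C)$ to be of order $n^{-1/2}$ \citep{ADN24}, whereas order $n^{-1}$ is detectable in smooth parametric models. This has led to statistics that average over many neighbors \citep{LH23,AD26,NLLC26}. Moreover, \citet{BD24} showed that the test can be powerless even when $\xi=1$. The following example illustrates the reason.

\begin{example}[Perfect dependence close to independence]\label{exzig}
Let $V=|2\{mU\}-1|$, where $m\in\mathbb N$ and $\{\cdot\}$ is the fractional part. Then $\xi=1$ for every $m$, but the copula converges weakly to $\Pi$ as $m\to\infty$. For fixed $m$, the power of $\varphi^\xi_n$ tends to one as $n\to\infty$. For fixed $n$, it tends to the size of the test as $m\to\infty$.
\end{example}

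\citet{AF25} proved that $\xi$ is continuous along weakly convergent sequences whose conditional distributions are asymptotically equicontinuous. Their condition excludes oscillations like those in Example~\ref{exzig}. For inference one would like to know how fast an oscillation may be at a given sample size, and whether a failure is the fault of $\xi_n$ or is unavoidable. There is also evidence in favor of $\xi_n$, since it outperforms its competitors in simulations with oscillating signals \citep{Cha21}. On these grounds, \citet[Section~4]{Cha24} suggested that $\xi_n$ may be efficient against some kind of local alternatives, and he posed this as an open question. The optimality results known to us concern other problems, namely testing a positive value of $\xi$ \citep{ADN24} and estimating $\xi$ by other statistics \citep{NLLC26,DH26}.

In this paper we answer these questions. Section~\ref{secpower} gives the asymptotic power of Chatterjee's test uniformly over all copulas (Theorem~\ref{thmpower}). It depends only on a weakly continuous, low-pass filtered version of $\xi$. In Section~\ref{seceff} we prove local asymptotic normality for oscillating alternatives (Theorem~\ref{thmLAN}). The classical rank tests have trivial power against them, while Chatterjee's test always has positive efficiency. Our first main result, Theorem~\ref{thmeff}, provides alternatives against which its efficiency is one, and thus settles Chatterjee's question. Our second main result, Theorem~\ref{thmboundary} in Section~\ref{secboundary}, is the sharp minimax detection boundary for $\xi$ as a function of the frequency of oscillation. Theorem~\ref{thmperfect} then locates the breakdown in Example~\ref{exzig} at $m\asymp n^{5/4}$, both for Chatterjee's test and for the best test. Some proofs are deferred to the appendix.

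Throughout, the predictor is univariate and the marginals are continuous and unknown. A test has \emph{level $\alpha$} if its rejection probability is at most $\alpha$ whenever $X$ and $Y$ are independent with continuous distribution functions. The \emph{maximin power} against a set $\cA$ of copulas is
\[
\beta_n(\cA):=\sup_\varphi\ \inf\big\{\E\varphi : C\in\cA,\ F_X\text{ and }F_Y\text{ continuous}\big\}.
\]
The supremum is over all level $\alpha$ tests, whether or not they are based on ranks. We write $z_\alpha=\Phi^{-1}(1-\alpha)$ and $\Phi_\alpha(\tau)=\Phi(\tau-z_\alpha)$. Norms and inner products of functions are those of $L^2$, and $\lesssim$ means inequality up to a constant that depends neither on $n$ nor on the copula.

\section{The power function of Chatterjee's test}\label{secpower}

We first decompose $\xi$ by frequency. Let $e_j(u)=\sqrt2\cos(\pi ju)$, and let $\psi(v)\in L^2(0,1)$ be the function $t\mapsto\sqrt6(\1\{v\le t\}-t)$. Direct integration gives
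\begin{align}\label{defK}
K(v,w):=\langle\psi(v),\psi(w)\rangle=2-3|v-w|-3v(1-v)-3w(1-w)=\sum_{l\ge1}\kappa_le_l(v)e_l(w),
\end{align}
where $\kappa_l=6/(\pi l)^2$. The sums $\Lambda_L:=\sum_{l\le L}\kappa_l^2$ increase to $\|K\|^2=2/5$.

For a copula $C$, put $h(u)=\E[\psi(V)\mid U=u]$. Then $\|h(u)\|^2\le2$, $\int h(u)\de u=0$ and $\xi(C)=\int\|h(u)\|^2\de u$. With $h_j=\int h(u)e_j(u)\de u$, define the \emph{spectrum} of $C$ and the \emph{filtered coefficient} at scale $s>0$ by
\[
\nu_C:=\sum_{j\ge1}\|h_j\|^2\delta_{\pi j},
\qquad
\xi^{[s]}(C):=\int\frac{\de\nu_C(t)}{1+t^2/s^2}.
\]
The total mass of $\nu_C$ is $\xi(C)$. We extend $h$ to an even function of period $2$, so that
\begin{align}\label{eqauto}
\frac12\int_{-1}^1\langle h(u),h(u+s)\rangle\de u=\int\cos(st)\de\nu_C(t).
\end{align}

\begin{theorem}[Uniform power function]\label{thmpower}
With the supremum taken over all copulas,
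\[
\lim_{n\to\infty}\ \sup_C\Big|\E_C\varphi_n^\xi-\Phi_\alpha\Big(\sqrt{5n/2}\;\xi^{[n]}(C)\Big)\Big|=0 .
\]
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item \citet{ADN24} obtained this formula with $\xi$ in place of $\xi^{[n]}$, under H\"older and moment conditions that hold uniformly in $n$. By \citet{BD24}, that version fails without such conditions. Theorem~\ref{thmpower} characterizes the sequences with trivial power: they are those with $\sqrt n\,\xi^{[n]}(C_n)\to0$.
\item Each $\|h_j\|$ is weakly continuous in $C$, and hence so is $\xi^{[s]}$. As $s\to\infty$, it increases to $\xi$.
\end{enumerate}
\end{remark}

For later use we treat all lags at once. Let $\xi_{n,k}$ be defined like $\xi_n$, with the sum replaced by $\sum_{i\le n-k}|R_{i+k}-R_i|$. Let $S_k$ be a sum of $k$ independent standard exponential variables, and put
\[
a_k(t):=\E\cos(tS_k)=\operatorname{Re}\,(1-\mathrm it)^{-k}.
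\]
Note that $|a_k(t)|\le a_1(t)=1/(1+t^2)$. These functions also arise in Poisson sampling of stationary processes \citep{SS60}.

Let $\cB$ be the Hilbert space of sequences $b=(b_k)_{k\ge1}$ of kernels $b_k\in L^2((0,1)^2)$ that integrate to zero in each variable and satisfy $|b|^2:=\sum_k\|b_k\|^2<\infty$. Define
\[
T_n(b):=\frac1{\sqrt n}\sum_{k=1}^{n-1}\sum_{i=1}^{n-k}b_k(V_{[i]},V_{[i+k]}).
\]
Call $b$ \emph{simple} if only finitely many $b_k$ are nonzero and each is a finite linear combination of products $e_l\otimes e_{l'}$. The simple sequences are dense in $\cB$. Under $\Pi$, the $V_{[i]}$ are i.i.d.\ and the summands of $T_n(b)$ are uncorrelated. The central limit theorem for finitely dependent variables and approximation therefore give
\begin{align}\label{eqnull}
\E_\Pi T_n(b)^2\le|b|^2\quad\text{and}\quad T_n(b)\dto N(0,|b|^2)\ \text{ under }\Pi,\qquad b\in\cB.
\end{align}

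\begin{lemma}[Sums over lagged pairs]\label{lemlag}
For fixed $k$ and every bounded measurable $f$ on $\R^2$,
\[
\Big|\frac1n\sum_{i=1}^{n-k}\E f(U_{(i)},U_{(i+k)})-\E\int_0^1f(u,u+S_k/n)\de u\Big|\lesssim\frac{\sup|f|}{n}.
\]
\end{lemma}

\begin{proof}
For $0<u<u+s<1$, the densities of the pairs $(U_{(i)},U_{(i+k)})$ at $(u,u+s)$ add up to $n(n-1)\binom{n-2}{k-1}s^{k-1}(1-s)^{n-k-1}$. This is $n$ times the Beta$(k,n-k)$ density at $s$. That density is at most $e^{(k+1)s}$ times the density of $S_k/n$, so the two laws are $O(1/n)$ apart in total variation. Extending the range of $u$ from $(0,1-s)$ to $(0,1)$ costs at most $s\sup|f|$.
\end{proof}

\begin{proposition}[Moments and asymptotic normality]\label{propclt}
Fix $M\in\mathbb N$ and let $k\le M$.
\begin{enumerate}[(i)]
\item Uniformly in $C$, we have $\E_C\xi_{n,k}=\int a_k(t/n)\de\nu_C(t)+O(1/n)$ and $\Var_C\xi_{n,k}=O(1/n)$.
\item Under $\Pi$, we have $\xi_{n,k}=n^{-1}\sum_{i\le n-k}K(V_{[i]},V_{[i+k]})+O_P(1/n)$.
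\item If $\xi^{[n]}(C_n)\to0$, then under $C_n$ the vector $\sqrt{5n/2}\,(\xi_{n,k}-\E\xi_{n,k})_{k\le M}$ is asymptotically standard normal, and $T_n(b)-\E T_n(b)\dto N(0,|b|^2)$ for every simple $b$.
\end{enumerate}
\end{proposition}

For $k=1$, the representation in (ii) goes back to \citet{Ang95}. Part (iii) allows $\xi(C_n)=1$ for all $n$.

\begin{proof}
Let $\mathcal E(U)$ be the set of index pairs $(p,p')$ for which $U_{p'}$ is the $k$-th successor of $U_p$ in the sample. For a bounded function $\chi$, put
\[
H(U,V)=n^{-2}\sum_{(p,p')\in\mathcal E(U)}\ \sum_{l=1}^n\chi(V_p,V_{p'},V_l).
\]
The choice $\chi(v,w,t)=|\1\{t\le v\}-\1\{t\le w\}|$ gives $\xi_{n,k}=1-3H+O(n^{-2})$. The choice $\chi=b_k(v,w)$ gives the lag $k$ part of $n^{-1/2}T_n(b)$.

(i) Condition on observations $p$ and $p'$, on the event $(p,p')\in\mathcal E(U)$, and on the $k-1$ observations between them. The other $V_l$ are then i.i.d., and their law is within $s=U_{p'}-U_p$ of the uniform law in total variation. So the absolute rank difference of $V_p$ and $V_{p'}$ has conditional mean $n|V_p-V_{p'}|+O(1+ns)$. The values of $s$ sum to at most $k$ over $\mathcal E(U)$. By \eqref{defK} and $\E V(1-V)=1/6$, we get, up to errors $O(1/n)$,
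\[
\E\xi_{n,k}=\frac1n\sum_i\E K(V_{[i]},V_{[i+k]})=\frac1n\sum_i\E\langle h(U_{(i)}),h(U_{(i+k)})\rangle .
\]
As $h$ is even and bounded, $\int_0^1\langle h(u),h(u+s)\rangle\de u$ differs from \eqref{eqauto} by $O(s)$. Lemma~\ref{lemlag} now gives the mean.

Let $\nabla_jH$ be the change in $H$ when observation $j$ is deleted and the factor $n^{-2}$ is kept. The deletion removes the terms with $l=j$. It also removes or creates at most $2k+1$ pairs, all within $k$ positions of $j$. Hence $|\nabla_jH|\lesssim1/n$, and the Efron--Stein inequality $\Var f\le\sum_j\E(\nabla_jf)^2$ gives the variance bound. For a difference $f$ of two statistics of this type, it gives
\begin{align}\label{eqES}
n\Var f\lesssim\sum_j\E|\nabla_jf|.
\end{align}

(ii) Let $\chi^\circ(v,w,t)$ be bounded, with zero integral over $t$ and zero integral over $(v,w)$. Under $\Pi$,
\begin{align}\label{eqdeg}
\sum_i\sum_l\chi^\circ(V_{[i]},V_{[i+k]},V_{[l]})=O_P(n).
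\end{align}
Indeed, a term in the second moment vanishes if one of the sets $\{i,i+k\}$, $\{l\}$, $\{i',i'+k\}$, $\{l'\}$ is disjoint from the other three, and only $O(n^2)$ terms remain. Apply \eqref{eqdeg} to $\chi^\circ=|\1\{t\le v\}-\1\{t\le w\}|-|v-w|-2t(1-t)+1/3$ and use \eqref{defK}.

(iii) Under $\Pi$, the claim follows from (i), (ii) and \eqref{eqnull}. We reduce to this case by coupling. Fix $A\in\mathbb N$ and divide $(0,1)$ into $An$ equal cells. Let $\bar h$ be the cellwise average of $h$, extended like $h$.

We first show that $\bar h\to0$ in $L^2$ of a period with normalized measure. For $A'\ge1$, let $\mathsf Sh(u)=\E h(u+S_1/(A'n))$. Then $\|\mathsf Sh\|^2=\xi^{[A'n]}(C_n)\le A'^2\xi^{[n]}(C_n)$. A shift by $S_1/(A'n)$ moves a uniform point out of its cell with probability at most $A/A'$. Thus
\[
\|\bar h\|^2=\langle\mathsf Sh,\bar h\rangle+\langle h,\bar h-\mathsf S^*\bar h\rangle\lesssim A'\,\xi^{[n]}(C_n)^{1/2}+(A/A')^{1/2}.
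\]
Letting $n\to\infty$ and then $A'\to\infty$ gives $\|\bar h\|\to0$.

For each observation, let $W=F(V)$, where $F$ is the conditional distribution function of $V$ given the cell of $U$. Since $F$ is continuous, $W$ is uniform and independent of the cell. Also $\E|V-W|=\E\int|F(v)-v|\de v\le\|\bar h\|\to0$. Let $\widetilde U$ be a new uniform point in the cell of $U$. Then $(\widetilde U,W)\sim\Pi$.

Put $f_1=H(U,V)-H(U,W)$ and $\epsilon_{pl}=|V_p-W_p|+|\1\{V_l\le V_p\}-\1\{W_l\le W_p\}|$. For both choices of $\chi$, the terms with index $(p,p',l)$ differ by $O(\epsilon_{pl}+\epsilon_{p'l})$. Hence $\sum_j|\nabla_jf_1|\lesssim n^{-2}\sum_{p,l}\epsilon_{pl}$. Since $W_1,W_2$ are independent uniform variables and $\E|V-W|\to0$, we have $\E\epsilon_{12}\to0$. So $n\Var f_1\to0$ by \eqref{eqES}.

Put $f_2=H(U,W)-H(\widetilde U,W)$. Call an observation \emph{crowded} if it shares its cell with another one. The number $N_c$ of crowded observations has mean at most $n/A$. Every other observation has the same position in both orderings, so $\mathcal E(U)$ and $\mathcal E(\widetilde U)$ differ in $O(N_c)$ pairs. Deleting $j$ changes both sets in the same way, unless a crowded observation lies within $k$ positions of $j$. Hence $\sum_j|\nabla_jf_2|\lesssim N_c/n$, and $n\Var f_2\lesssim1/A$.

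After centering and scaling by $\sqrt n$, the statistics under $C_n$ are therefore within $O(A^{-1/2})+o(1)$ in $L^2$ of statistics that have their joint law under $\Pi$. Let $A\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmpower}]
By Proposition~\ref{propclt}, the critical value of the test is $(z_\alpha+o(1))\sqrt{2/(5n)}$, and $\E_C\xi_n=\xi^{[n]}(C)+O(1/n)$. It suffices to consider subsequences along which $\sqrt n\,\xi^{[n]}(C_n)$ converges in $[0,\infty]$. For a finite limit use part (iii). For an infinite limit use the variance bound and Chebyshev's inequality.
\end{proof}

\section{Efficiency against oscillating alternatives}\label{seceff}

We now compare Chatterjee's test with all other tests. We first show that only the order of the $X$-values can be exploited. We then expand the likelihood ratio of the resulting experiment, and finally construct alternatives for which $\xi_n$ is its leading term.

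\subsection{Two bounds on the power of a test}

Let $Q_C^n$ be the law of $(V_{[1]},\dots,V_{[n]})$. Thus $Q_\Pi^n$ is Lebesgue measure on $(0,1)^n$. The next lemma plays the role of the Hunt--Stein theorem. Its proof uses Ramsey's theorem to enforce order invariance, a device known from complexity theory \citep{MSM85}.

\begin{lemma}[Reduction to concomitants]\label{lemramsey}
For every $n$ and $C$, the maximin power $\beta_n(\{C\})$ is at most the power of the most powerful level $\alpha$ test of $Q_\Pi^n$ against $Q_C^n$.
\end{lemma}

\begin{proof}
Let $\varphi$ have level $\alpha$. We may assume that it is symmetric in the observations. For a set $A=\{y_1<\dots<y_n\}$ of even integers, put $\varphi_A(v)=\int_{(0,1)^n}\varphi\big((y_i+t_i,v_i)_{i\le n}\big)\de t$.

Fix $\eps\in(0,1)$ and divide $(0,1)$ into $N\ge n^2/\eps$ equal cells. For an $n$-subset $J$ of the cells, let $Q_J$ be the law of the concomitants under $C$, given that the $U_i$ occupy exactly the cells in $J$. Color $A$ by the finitely many numbers $\int\varphi_A\de Q_\Pi^n$ and $\int\varphi_A\de Q_J$, rounded down to multiples of $\eps$. By Ramsey's theorem, there are even integers $x_1<\dots<x_N$ all of whose $n$-subsets have the same color. Let $A_0$ be one of these subsets.

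For $t\in(0,1)^N$, set $Y=V$, and set $X=x_j+t_j+\eps U/n$ if $U$ lies in cell $j$. Then $(X,Y)$ has continuous marginals and the same copula as $(U,V)$. Now draw $t$ uniformly. With probability at least $1-\eps$, the sample occupies $n$ distinct cells. Given such a sample of $(U,V)$, the $n$ offsets $X-x_j$ are jointly within $\eps$ of uniform in total variation. Averaged over $t$, the power of $\varphi$ under $C$ is therefore at most $\int\varphi_{A_0}\de Q_C^n+3\eps$. The same argument under $\Pi$ gives $\int\varphi_{A_0}\de Q_\Pi^n\le\alpha+3\eps$. So $\alpha\varphi_{A_0}/(\alpha+3\eps)$ has level $\alpha$, and the claim follows as $\eps\to0$.
\end{proof}

\begin{lemma}[Second moment bound]\label{lemsecond}
Let $P_n,Q_n$ be probability measures such that $L_n=\mathrm dQ_n/\mathrm dP_n$ satisfies $\limsup\E_{P_n}L_n^2\le e^I$. Let $Z_n\dto N(0,1)$ under $P_n$. Assume that $\liminf Q_n(Z_n>x)\ge\Phi(\tau-x)$ for some $\tau\ge0$ and all $x$. Then
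\[
\limsup\E_{P_n}\big[\,|L_n-e^{\tau Z_n-\tau^2/2}|\wedge1\big]\le(e^I-e^{\tau^2})^{1/2},
\]
and all tests with $\E_{P_n}\varphi_n\le\alpha$ satisfy $\limsup\E_{Q_n}\varphi_n\le\Phi_\alpha(\tau)+(e^I-e^{\tau^2})^{1/2}$.
\end{lemma}

\begin{proof}
Let $Z\sim N(0,1)$ and $f(x)=\min\{e^{\tau x-\tau^2/2},A\}$. As $f$ is bounded, continuous and nondecreasing,
\[
\limsup\E_{P_n}(L_n-f(Z_n))^2\le e^I-2\E f(Z+\tau)+\E f(Z)^2 .
\]
The right side tends to $e^I-e^{\tau^2}$ as $A\to\infty$. This gives the first claim. For the second, note also that $\E_{P_n}\varphi_nf(Z_n)\le\alpha f(z_\alpha)+\E_{P_n}(f(Z_n)-f(z_\alpha))_+$. This bound converges to $\E f(Z)\1\{Z>z_\alpha\}\le\Phi_\alpha(\tau)$.
\end{proof}

\subsection{Local asymptotic normality}

Let $B$ be a copula and $(\Theta,V)\sim B$. For $m\in\mathbb N$, let $B^{(m)}$ be the copula under which $V$ given $U=u$ has the law of $V$ given $\Theta=\{mu\}$. It repeats the pattern $B$ exactly $m$ times along the $u$-axis.

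\begin{theorem}[Local asymptotic normality]\label{thmLAN}
Let $B_n$ be copulas with densities $1+\theta_nG_n(t,v)$, where $\sup_{n,t}\|G_n(t,\cdot)\|<\infty$ and $G_n\to G\ne0$ in $L^2$. Write $G(t,v)=\sum_{j\ne0}g_j(v)e^{2\pi\mathrm ijt}$. Put $C_n=B_n^{(m_n)}$ and $\lambda_n=2\pi m_n/n$. Assume one of the following.
\begin{enumerate}[(i)]
\item $\lambda_n\to\lambda\in(0,\infty)$ and $\theta_n=n^{-1/4}$. In this case set $\Gamma_k=\sum_{j\neq0}(1-\mathrm ij\lambda)^{-k}\,\overline{g_j}\otimes g_j$.
\item $\lambda_n\to\infty$, $\theta_n=\lambda_nn^{-1/4}\to0$ and $G_n(t,v)=G_n(1-t,v)$. In this case set $\Gamma_1=-\Gamma_2=\sum_{j\ne0}j^{-2}g_j\otimes g_j$, and $\Gamma_k=0$ for $k\ge3$.
\end{enumerate}
Then $\Gamma=(\Gamma_k)_{k\ge1}\in\cB$ and, under $\Pi$,
\begin{align}\label{eqLAN}
\log\frac{\mathrm dQ^n_{C_n}}{\mathrm dQ^n_\Pi}=T_n(\Gamma)-\frac{|\Gamma|^2}{2}+o_P(1).
\end{align}
\end{theorem}

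The proof is given in the appendix. Although the data are i.i.d., the central sequence in \eqref{eqLAN} is a serial statistic, of the kind that \citet{HIP85} studied for time series.

\begin{corollary}[Efficiency formula]\label{coreff}
In the setting of Theorem~\ref{thmLAN},
\[
\beta_n(\{C_n\})\to\Phi_\alpha(|\Gamma|)\qquad\text{and}\qquad\E_{C_n}\varphi_n^\xi\to\Phi_\alpha\big(\langle\Gamma_1,K\rangle/\|K\|\big).
\]
Hence the efficiency of Chatterjee's test, defined as the squared ratio of the two shifts, is
\[
\frac{\langle\Gamma_1,K\rangle^2}{\|K\|^2\sum_{k\ge1}\|\Gamma_k\|^2}>0.
\]
\end{corollary}

\begin{proof}
By \eqref{eqnull}, \eqref{eqLAN} and Le Cam's third lemma, $Q^n_{C_n}$ is contiguous to $Q^n_\Pi$, and $T_n(b)\dto N(\langle b,\Gamma\rangle,|b|^2)$ under $C_n$ for all $b\in\cB$. Proposition~\ref{propclt}(ii) now gives the power of $\varphi_n^\xi$. The number $\langle\Gamma_1,K\rangle$ is a sum of the terms $\kappa_l|\langle g_j,e_l\rangle|^2$ with positive weights, so it is positive.

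The upper bound on $\beta_n$ follows from Lemma~\ref{lemramsey} and the Neyman--Pearson lemma. For the lower bound, take a simple $b$ and replace $V_{[i]}$ by $R_i/n$ in $T_n(b)$. Under $\Pi$, this changes $T_n(b)$ by $O_P(n^{-1/2})$, as one sees from Taylor's formula and \eqref{eqdeg} with
\[
\chi^\circ(v,w,t)=\partial_1b_k(v,w)(\1\{t\le v\}-v)+\partial_2b_k(v,w)(\1\{t\le w\}-w).
\]
The resulting rank test has limiting power $\Phi_\alpha(\langle b,\Gamma\rangle/|b|)$. Let $b\to\Gamma$.
\end{proof}

\begin{remark}\label{remblind}
Under $\Pi$, the empirical copula process is asymptotically equivalent to the process $n^{-1/2}\sum_i(\1\{i\le ns\}-s)(\1\{V_{[i]}\le t\}-t)$. These sums are uncorrelated with $T_n(\Gamma)$ and jointly asymptotically normal with it. By Le Cam's third lemma, the process has the same limit under $C_n$ as under $\Pi$. Hence the tests of Spearman, Kendall, Hoeffding and Blum--Kiefer--Rosenblatt have limiting power $\alpha$. This reverses the comparison of \citet{SDH22}.
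\end{remark}

\begin{example}[Sinusoid in Gaussian noise]\label{exgauss}
Let $Y=c\,\theta_n\sqrt2\cos(2\pi m_nU)+Z$, where $c>0$, $Z\sim N(0,1)$ is independent of $U$, and $\theta_n,m_n$ are as in Theorem~\ref{thmLAN}(i). The ratio of the conditional to the marginal density of $Y$ at $y$ is $1+c\,\theta_n\sqrt2\cos(2\pi t)\,y+O(\theta_n^2e^{|y|})$. So the theorem applies with $G(t,v)=c\sqrt2\cos(2\pi t)\Phi^{-1}(v)$, and $\Gamma_k=c^2a_k(\lambda)\,\Phi^{-1}\otimes\Phi^{-1}$. Summing geometric series gives
\begin{align}\label{eqtone}
\sum_{k\ge1}a_k(\lambda)^2=\frac{2}{\lambda^2(\lambda^2+4)} .
\end{align}
Further, $\langle\Phi^{-1}\otimes\Phi^{-1},K\rangle=6\int\Phi'(y)^3\de y=\sqrt3/\pi$. The efficiency of Chatterjee's test is therefore
\[
\frac{15}{4\pi^2}\cdot\frac{\lambda^2(\lambda^2+4)}{(1+\lambda^2)^2}.
\]
It vanishes as $\lambda\to0$. Its maximum $5/\pi^2\approx0.51$ is attained at $\lambda=\sqrt2$, that is, at about $4.4$ observations per period. In case (ii) of the theorem the efficiency is $15/(4\pi^2)\approx0.38$.
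\end{example}

\subsection{Exact optimality}

The following main result answers the question of \citet{Cha24}.

\begin{theorem}[Efficiency of Chatterjee's test]\label{thmeff}
Let $\tau>0$.
\begin{enumerate}[(i)]
\item There are copulas $C_n$, whose densities are trigonometric polynomials converging uniformly to $1$, such that under $\Pi$
\[
\log\frac{\mathrm dQ^n_{C_n}}{\mathrm dQ^n_\Pi}=\tau\sqrt{5n/2}\;\xi_n-\frac{\tau^2}2+o_P(1).
\]
Both $\E_{C_n}\varphi_n^\xi$ and $\beta_n(\{C_n\})$ converge to $\Phi_\alpha(\tau)$.
\item Let $\mathcal D_n=\{C:\sqrt{5n/2}\,\xi^{[n]}(C)\ge\tau\}$. Both $\inf_{C\in\mathcal D_n}\E_C\varphi_n^\xi$ and $\beta_n(\mathcal D_n)$ converge to $\Phi_\alpha(\tau)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The alternatives in (i) are deterministic. Chatterjee's test is asymptotically most powerful against them, even among tests that are designed with knowledge of $C_n$. The classical tests in Remark~\ref{remblind} have limiting power $\alpha$. The construction uses an almost flat spectrum on a wide band of frequencies around $n$, which removes all lags except the first. Part (ii) is an exact minimax property over a class without any smoothness condition.
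\end{remark}

For a measure $\mu$ on $[0,\infty)$ with $\int a_1\de\mu<\infty$, write $a(\mu)=(\int a_k\de\mu)_{k\ge1}$. Let $|a(\mu)|\in[0,\infty]$ be its $\ell^2$-norm.

\begin{lemma}[Alternatives with a prescribed spectrum]\label{lemspec}
\begin{enumerate}[(i)]
\item If $\mu_1\le\mu_2$, then $|a(\mu_1)|\le|a(\mu_2)|$.
\item Let $\mu\ne0$ be a finite measure with compact support in $(0,\infty)$, and let $\eps>0$. There are a measure $\mu'$, obtained from $\mu$ by moving mass over distances at most $\eps$, and copulas $C_n$ as in Theorem~\ref{thmLAN}(i), with $G_n=G$ a trigonometric polynomial for large $n$, such that
\[
|\Gamma|^2\le\tfrac52|a(\mu)|^2+\eps,\qquad\langle\Gamma_1,K\rangle=\int a_1\de\mu',\qquad\sqrt n\int f(t/n)\de\nu_{C_n}(t)\to\int f\de\mu'
\]
for all continuous $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $0<r<1$ and $s,t\ge0$, put $D_\pm=(1-r)^2+s^2t^2+s^2+t^2\pm2rst$. Summing geometric series gives
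\[
\sum_{k\ge1}r^ka_k(s)a_k(t)=\frac r2\Big(\frac{1-r-st}{D_+}+\frac{1-r+st}{D_-}\Big).
\]
This is nonnegative because $0<D_-\le D_+$. Hence $\sum_kr^k(\int a_k\de\mu)^2$ is monotone in $\mu$. Let $r\uparrow1$.

(ii) Fix $L\in\mathbb N$ and $\lambda>0$. For $l\le L$, let $\mu_l$ be the image of $\mu$ under rounding up to the next point $j\lambda$ with $j\equiv l \pmod L$. These measures have disjoint finite supports. Take $m_n=\lceil\lambda n/(2\pi)\rceil$ and
\[
G(t,v)=\sum_{l\le L}\sum_{j\ge1}\Big(\frac{\kappa_l\,\mu_l(\{j\lambda\})}{\Lambda_L}\Big)^{1/2}e_{2j}(t)\,e_l(v).
\]
By \eqref{defK}, the vectors $\int\psi(v)e_l(v)\de v$ are orthogonal with squared norms $\kappa_l$. So the term with index $(l,j)$ contributes mass $\kappa_l^2\mu_l(\{j\lambda\})/\Lambda_L$ to $\sqrt n\,\nu_{C_n}$ at the point $2\pi jm_n$. Moreover,
\[
\Gamma_k=\sum_{l\le L}\frac{\kappa_l}{\Lambda_L}\Big(\int a_k\de\mu_l\Big)e_l\otimes e_l .
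\]
This gives the last two claims with $\mu'=\sum_l\kappa_l^2\mu_l/\Lambda_L$. It also gives $|\Gamma|^2=\sum_l\kappa_l^2|a(\mu_l)|^2/\Lambda_L^2$. The map $t\mapsto a(\delta_t)\in\ell^2$ is continuous on $(0,\infty)$, so $|\Gamma|^2\to|a(\mu)|^2/\Lambda_L$ as $\lambda\to0$. Choose $L$ large and then $\lambda$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmeff}]
(i) Let $\mu$ be $2\tau\|K\|/\pi$ times Lebesgue measure on $(0,\infty)$. Since $\int_\R(1-\mathrm it)^{-k}\de t=0$ for $k\ge2$, we have $a(\mu)=(\tau\|K\|,0,0,\dots)$. Apply Lemma~\ref{lemspec}(ii) to the restriction of $\mu$ to $[1/r,r]$, with $\eps=r^{-2}$. Denote the outcome by $C_n^r$ and $\Gamma^r$. Then $|\Gamma^r|^2\le\tau^2+r^{-2}$ by Lemma~\ref{lemspec}(i). As $a_1$ is Lipschitz, $\langle\Gamma_1^r,K\rangle\to\tau\|K\|$ for $r\to\infty$. With $b^*=(\tau K/\|K\|,0,0,\dots)$, it follows that
\[
|\Gamma^r-b^*|^2=|\Gamma^r|^2-2\tau\langle\Gamma_1^r,K\rangle/\|K\|+\tau^2\to0 .
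\]
By Proposition~\ref{propclt}(ii), $T_n(b^*)=\tau\sqrt{5n/2}\,\xi_n+o_P(1)$ under $\Pi$. Hence \eqref{eqnull} and \eqref{eqLAN} yield
\[
\lim_{r\to\infty}\limsup_{n\to\infty}\E_\Pi\Big[\Big|\log\frac{\mathrm dQ^n_{C^r_n}}{\mathrm dQ^n_\Pi}-\tau\sqrt{5n/2}\,\xi_n+\frac{\tau^2}2\Big|\wedge1\Big]=0 .
\]
For fixed $r$, the densities of $C_n^r$ converge uniformly to $1$. So $C_n=C_n^{r_n}$ has the required properties if $r_n\to\infty$ slowly enough. The two limits of the power follow from Le Cam's third lemma, the Neyman--Pearson lemma and Lemma~\ref{lemramsey}.

(ii) By Theorem~\ref{thmpower}, the lower limit of $\inf_{\mathcal D_n}\E_C\varphi_n^\xi$ is at least $\Phi_\alpha(\tau)$. Take $C_n$ from (i) with $\tau'>\tau$ in place of $\tau$. Then $C_n\in\mathcal D_n$ for large $n$, again by Theorem~\ref{thmpower}. Hence $\limsup\beta_n(\mathcal D_n)\le\Phi_\alpha(\tau')$. Let $\tau'\downarrow\tau$.
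\end{proof}

\section{The detection boundary for $\xi$}\label{secboundary}

In this section the distance from independence is measured by $\xi$ itself. In view of Example~\ref{exzig}, the oscillation must then be restricted. We do this first by bounding the frequency, and then, for perfect dependence, by bounding the number of monotone pieces.

\subsection{Alternatives of bounded frequency}

For $C\ne\Pi$, define the \emph{root mean square frequency} $\Omega(C)\in[\pi,\infty]$ by
\[
\Omega(C)^2:=\frac1{\xi(C)}\int t^2\de\nu_C(t)=\frac{6}{\xi(C)}\iint\Big(\frac{\partial}{\partial u}P(V\le v\mid U=u)\Big)^2\de u\de v .
\]
The second expression applies whenever the first is finite. A bound on $\Omega$ is a quantitative counterpart of the equicontinuity condition of \citet{AF25}. We consider the alternatives
\[
\cA(\rho,\omega):=\{C:\ \xi(C)\ge\rho,\ \Omega(C)\le\omega\}.
\]
For $0<\lambda<\infty$, let $\mathcal M_\lambda$ be the set of probability measures on $[0,\infty)$ with second moment at most $\lambda^2$, and put $\sigma(\lambda):=\inf_{\mu\in\mathcal M_\lambda}|a(\mu)|$. Jensen's inequality and \eqref{eqtone} give
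\begin{align}\label{eqsigma}
\frac1{(1+\lambda^2)^2}\le\sigma(\lambda)^2\le\frac2{\lambda^2(\lambda^2+4)} .
\end{align}

\begin{theorem}[Sharp detection boundary]\label{thmboundary}
Let $\omega_n\to\infty$ with $\omega_n=o(n^{5/4})$ and $\omega_n/n\to\lambda\in[0,\infty]$. Define $r_n$ and $\eff(\lambda)$ by
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|ccc}
&\lambda=0&0<\lambda<\infty&\lambda=\infty\\\hline
r_n&\Big(\dfrac{2\sqrt5}{3\pi}\Big)^{1/2}\dfrac{\sqrt{\omega_n}}{n}&\dfrac{1}{\sigma(\lambda)}\sqrt{\dfrac2{5n}}&\dfrac{\omega_n^2}{\sqrt5\,n^{5/2}}\\
\eff(\lambda)&0&\dfrac1{(1+\lambda^2)^2\sigma(\lambda)^2}&\dfrac12
\end{array}
\]
Then, for every $\tau>0$ and $\cA_n=\cA(\tau r_n,\omega_n)$,
\[
\beta_n(\cA_n)\to\Phi_\alpha(\tau)\qquad\text{and}\qquad\inf_{C\in\cA_n}\E_C\varphi_n^\xi\to\Phi_\alpha\big(\tau\sqrt{\eff(\lambda)}\big).
\]
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
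\item In all three cases, $r_n\asymp\sqrt{\omega_n}/n+\omega_n^2/n^{5/2}$. Chatterjee's test attains this rate if and only if $\lambda>0$, and it does so without knowing $\omega_n$. By \eqref{eqsigma}, $\eff(\lambda)\ge1/2$ for all $\lambda\ge2^{-1/2}$, that is, for up to about nine observations per period. In this range, no test lowers the detectable value of $\xi$ by more than a factor $\sqrt2$.
\item For $\lambda>0$, the maximin power is approached by finite linear combinations of the $\xi_{n,k}$. For $\lambda=\infty$, two lags suffice.
\item The case $\lambda=0$ is a rank analogue of the sharp results of \citet{Erm90} for Gaussian white noise, and its proof uses weights of the same form. For minimax rates of independence testing with separation measured by densities, see \citet{BKS21}. The lower bounds for $\lambda>0$ rely on $F_X$ being unknown.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem \ref{thmboundary}]
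Put $\rho_n=\tau r_n$ and note that $\rho_n\to0$. By Jensen's inequality, $\xi^{[n]}(C)\ge\rho_n/(1+\omega_n^2/n^2)$ on $\cA_n$. This bound is attained asymptotically by the density $1+(\rho_n/\kappa_1)^{1/2}e_j(u)e_1(v)$ with $j=\lfloor\omega_n/\pi\rfloor$. Theorem~\ref{thmpower} thus gives the claim on $\varphi_n^\xi$. The claim on $\beta_n$ for $\lambda=0$ is proved in the appendix.

\emph{Case $0<\lambda<\infty$.} Let $\sigma_M$ be the distance from the origin to the set $\{(\int a_k\de\mu)_{k\le M}:\mu\in\mathcal M_\lambda\}$. This set is convex and compact, because $\mathcal M_\lambda$ is convex and weakly compact, and $\sigma_M\ge1/(1+\lambda^2)$. Taking a weak limit point of minimizers shows that $\sigma_M\uparrow\sigma(\lambda)$.

The nearest point of the set gives a unit vector $w\in\R^M$ with $\sum_kw_k\int a_k\de\mu\ge\sigma_M$ for all $\mu\in\mathcal M_\lambda$. Consider the level $\alpha$ test that rejects for large $\sum_kw_k\xi_{n,k}$, and let $C_n\in\cA_n$. The images of $\nu_{C_n}/\xi(C_n)$ under $t\mapsto t/n$ are tight, with all limit points in $\mathcal M_\lambda$. By Proposition~\ref{propclt}(i), the statistic has mean at least $(\sigma_M-o(1))\xi(C_n)$. Along subsequences with $\xi(C_n)/\rho_n\to\infty$, the power tends to one by Chebyshev's inequality. Along subsequences where this ratio is bounded, Proposition~\ref{propclt}(iii) applies. Hence $\liminf\beta_n(\cA_n)\ge\Phi_\alpha(\tau\sigma_M/\sigma(\lambda))$, and we let $M\to\infty$.

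Conversely, fix $\eps>0$ and take $\mu\in\mathcal M_\lambda$ with $|a(\mu)|<\sigma(\lambda)+\eps$. After mixing in a small multiple of $\delta_{\lambda/2}$, we may assume that its second moment is less than $\lambda^2$. Since $a(\delta_0)=(1,1,\dots)$, Lemma~\ref{lemspec}(i) shows that $\mu$ has no atom at $0$. By the same lemma, both strict inequalities persist when $\mu$ is conditioned on a large compact subinterval of $(0,\infty)$. Apply Lemma~\ref{lemspec}(ii) to $c'\mu$, where $c'>\sqrt n\rho_n=\tau\sqrt{2/5}/\sigma(\lambda)$, with a sufficiently small tolerance. We obtain copulas $C_n$ that lie in $\cA_n$ for large $n$ and satisfy $|\Gamma|^2\le\frac52c'^2(\sigma(\lambda)+\eps)^2$. This bound can be made arbitrarily close to $\tau^2$. Corollary~\ref{coreff} gives $\limsup\beta_n(\cA_n)\le\Phi_\alpha(\tau)$.

\emph{Case $\lambda=\infty$.} For $0<\eps<1$, we have
\[
a_1(t)-(1-\eps)a_2(t)=\frac{\eps+(2-\eps)t^2}{(1+t^2)^2}\ge\frac{2-\eps}{t^2+2/\eps}.
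\]
The right side is convex in $t^2$. So on $\cA_n$ the statistic $\xi_{n,1}-(1-\eps)\xi_{n,2}$ has mean at least $(2-\eps-o(1))\xi(C)n^2/\omega_n^2$. Arguing as before,
\[
\liminf\beta_n(\cA_n)\ge\Phi_\alpha\Big(\frac{\tau\,(2-\eps)}{\sqrt{2+2(1-\eps)^2}}\Big),
\]
and we let $\eps\to0$. Conversely, fix $J,L\in\mathbb N$ and $c'>\tau/\sqrt5$. Apply Theorem~\ref{thmLAN}(ii) with
\[
m_n=\Big\lfloor\frac{\omega_n}{2\pi(J+L)}\Big\rfloor,\qquad G_n(t,v)=(J+L)\sum_{l\le L}\Big(\frac{c'\kappa_l}{\Lambda_L}\Big)^{1/2}e_{2(J+l)}(t)\,e_l(v).
\]
Then $\nu_{C_n}$ is supported in $[0,\omega_n]$ and $\xi(C_n)\sim c'\omega_n^2n^{-5/2}$. Thus $C_n\in\cA_n$ for large $n$. Further, $|\Gamma|^2=2\|\Gamma_1\|^2\le2c'^2(1+L/J)^4/\Lambda_L$. This bound can be made arbitrarily close to $\tau^2$, and Corollary~\ref{coreff} completes the proof.
\end{proof}

\subsection{Perfect dependence}

Let $\cP(m)$ be the set of copulas with $V=f(U)$, where $(0,1)$ can be partitioned into at most $m$ intervals on each of which $f$ is monotone. This set contains the shuffles of min with $m$ strips, which underlie the examples of \citet{BD24}. It also contains the copula of $(X,f(X))$ whenever $f$ has at most $m$ monotone pieces and the marginals are continuous.

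\begin{theorem}[Threshold for perfect dependence]\label{thmperfect}
\begin{enumerate}[(i)]
\item If $m_n/n^{5/4}\to0$, then $\inf_{C\in\cP(m_n)}\E_C\varphi_n^\xi\to1$.
\item If $m_n/n^{5/4}\to\infty$, then $\beta_n(\cP(m_n))\to\alpha$.
\end{enumerate}
\end{theorem}

\begin{remark}
The ranks in Example~\ref{exzig} correspond to a shelf shuffle, whose total variation cutoff at order $n^{5/4}$ shelves is due to \citet{CO25}. For rank tests, part (ii) is essentially their result. The new points are that Chatterjee's test reaches this order for all piecewise monotone functions at once, and that tests which are not based on ranks do no better.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thmperfect}]
(i) Let $C\in\cP(m)$. The even $2$-periodic extension of $f$ has variation at most $4m$ per period, and $\|h(u)-h(u')\|^2=6|f(u)-f(u')|$. By \eqref{eqauto},
\[
\int(1-\cos st)\de\nu_C(t)=\frac14\int_{-1}^1\|h(u+s)-h(u)\|^2\de u\le6ms,\qquad s>0.
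\]
Insert $s=S_1/(12m)$ and take expectations. As $\xi(C)=1$, this gives $\xi^{[12m]}(C)\ge1/2$. Hence $\xi^{[n]}(C)\ge\frac12\min\{1,(n/(12m))^2\}$, and Theorem~\ref{thmpower} applies.

(ii) Let $B$ be the law of $(\Theta,|2\Theta-1|)$, and let $C_n=B^{(\lfloor m_n/2\rfloor)}\in\cP(m_n)$. In Lemma~\ref{lemruns} below we may take $\theta=1$, and $n\eta^4\to0$. So the total variation distance between $Q^n_{C_n}$ and $Q^n_\Pi$ tends to zero. Now use Lemma~\ref{lemramsey}.
\end{proof}

\section*{Appendix}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

Under $B^{(m)}$, the concomitants are conditionally independent given the \emph{phases} $\Theta_i=\{mU_{(i)}\}$, and the conditional law of $V_{[i]}$ depends only on $\Theta_i$. To prove Theorem~\ref{thmLAN}, we compare the phases with a random walk on the circle $\R/\mathbb Z$.

Put $\eta=n/m$. Let $\widetilde P$ be the law of the walk $(\Theta_1,\dots,\Theta_n)$ that starts from the uniform distribution and has i.i.d.\ steps distributed as $\{S_1/\eta\}$. The step density is $p(x)=\eta e^{-\eta x}/(1-e^{-\eta})$ on $[0,1)$. Let $d$ be the number of $i<n$ with $\Theta_{i+1}<\Theta_i$, and set
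\[
d_0=m-\frac n{e^\eta-1},\qquad W_n=\frac{d-d_0}{\sqrt n}.
\]
The steps have mean $d_0/n$ and add up to $d+\Theta_n-\Theta_1$. So under $\widetilde P$, the variable $d-d_0$ is within $2$ of a sum of $n-1$ i.i.d.\ centered variables bounded by $1$.

\begin{lemma}[Law of the phases]\label{lemphase}
The law of the phases has a density $D_n=e^{\Delta}/\widetilde\E e^{\Delta}$ with respect to $\widetilde P$, where $\Delta\le e^\eta-1+\eta$. Moreover:
\begin{enumerate}[(i)]
\item If $\eta\le1/2$, then $\widetilde\E|D_n-1|\lesssim\eta$.
\item If $\eta=\eta_n$ converges in $(0,\infty)$, then $\Delta=-cW_n^2+\eta(\Theta_n-\Theta_1)+o_P(1)$ under $\widetilde P$, for a constant $c>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given the phases, the integers $\lfloor mU_{(i)}\rfloor$ can be any nondecreasing sequence in $\{0,\dots,m-1\}$ that increases strictly at the $d$ descents. There are $\binom{m-d+n-1}{n}$ such sequences. This is the count behind the riffle shuffle formula of \citet{BaDi92}. Hence the Lebesgue density of the phases is proportional to $e^{\ell(d)}$, where $\ell(x)=\sum_{j=0}^{n-1}\log(m+j-x)$ for $x<m$ and $\ell(x)=-\infty$ otherwise. The density of $\widetilde P$ is proportional to $e^{-\eta(d+\Theta_n-\Theta_1)}$. So we may take
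\[
\Delta=\big[\ell(d)-\ell(d_0)-\ell'(d_0)(d-d_0)\big]+(\ell'(d_0)+\eta)(d-d_0)+\eta(\Theta_n-\Theta_1).
\]
The bracket is nonpositive by concavity. Since $\int_0^n(m-d_0+x)^{-1}\de x=\eta$, we have $|\ell'(d_0)+\eta|\le1/(m-d_0)=(e^\eta-1)/n$. With $|d-d_0|\le n$, this proves the upper bound on $\Delta$.

If $\eta\le1/2$, then $|\ell''|\le4\eta^2/n$ on $[0,n]$. Thus $\widetilde\E|\Delta|\lesssim\eta$, hence $\widetilde\E|e^\Delta-1|\lesssim\eta$, and (i) follows. In case (ii), $n\ell''(x)=2-e^\eta-e^{-\eta}+o(1)$ uniformly for $|x-d_0|\le n^{2/3}$. Taylor's formula gives the claim.
\end{proof}

Regard $q=p-1$ as a $1$-periodic function. It has mean zero and satisfies $|q|\le\eta$. Its even part is $\eta\cosh(\eta(x-\frac12))/(2\sinh\frac\eta2)-1$ on $(0,1)$, which is bounded in absolute value by $\eta^2$.

\begin{lemma}[Second moment for fast oscillation]\label{lemruns}
Let $(\Theta_i,V_i)$ be i.i.d.\ from a copula $B$ that is invariant under $(t,v)\mapsto(1-t,v)$. Assume that $\|\E[f(\Theta_1)\mid V_1]\|\le\theta\|f\|$ for all centered $f\in L^2(0,1)$. Let $\eta=n/m\le1/6$, and put
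\[
q_i=q(\Theta_{i+1}-\Theta_i),\qquad c_1=\|\E[q_1\mid V_1,V_2]\|^2,\qquad c_2=\|\E[q_1q_2\mid V_1,V_2,V_3]\|^2 .
\]
Then $Q^n_{B^{(m)}}$ is within $O(\eta)$ in total variation of a law whose density $\widetilde L$ satisfies
\[
\E_\Pi\widetilde L^2\le\exp\big(n(c_1+c_2+6\theta^4\eta^5)\big)\le\exp(3n\theta^4\eta^4).
\]
\end{lemma}

\begin{proof}
Replace the law of the phases by $\widetilde P$. By Lemma~\ref{lemphase}(i), this costs $O(\eta)$ in total variation. The concomitants then have density $\widetilde L=\E[\prod_{i<n}(1+q_i)\mid V_1,\dots,V_n]$.

Let $\Theta_i'$ be a conditionally independent copy of $\Theta_i$ given $V_i$, and define $q_i'$ accordingly. The pairs $Z_i=(\Theta_i,\Theta_i')$ are i.i.d.\ with uniform marginals. With $\varrho_i=q_i+q_i'+q_iq_i'$, we get $\E_\Pi\widetilde L^2=\E\prod_{i<n}(1+\varrho_i)$. Expand this product and split each index set into maximal runs of consecutive indices. Different runs involve disjoint sets of the $Z_i$, so the expectation factorizes over runs. A run is determined by its starting point and its length. Therefore
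\[
\E_\Pi\widetilde L^2\le\Big(1+\sum_{k\ge1}|\E\varrho_1\cdots\varrho_k|\Big)^n.
\]
When $\varrho_i$ is integrated over one of $Z_i,Z_{i+1}$, the terms $q_i$ and $q_i'$ vanish. By the Cauchy--Schwarz inequality and the definition of $\theta$, the remaining term is at most $\theta^2\eta^2$ in absolute value. Integrating out the two ends of a run thus shows that
\[
\E\varrho_1=c_1,\qquad\E\varrho_1\varrho_2=c_2,\qquad|\E\varrho_1\cdots\varrho_k|\le\theta^4\eta^4(3\eta)^{k-2}\quad\text{for }k\ge2.
\]
This proves the first inequality and $c_2\le\theta^4\eta^4$. By the symmetry of $B$, we may replace $q$ by its even part in $c_1$. The resulting function of $(\Theta_1,\Theta_2)$ is centered in each variable. On such functions, conditioning on $(V_1,V_2)$ has operator norm at most $\theta^2$. Hence $c_1\le\theta^4\eta^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLAN}]
Here $\eta=2\pi/\lambda_n$. Extend $G_n$ periodically in $t$, and let $g_{j,n}$ be its Fourier coefficients. For $k\ge0$, with $S_0=0$, put
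\[
\Gamma_{k,n}:=\E\int_0^1G_n(t,\cdot)\otimes G_n(t+S_k/\eta,\cdot)\de t=\sum_{j\ne0}(1-\mathrm ij\lambda_n)^{-k}\,\overline{g_{j,n}}\otimes g_{j,n}.
\]
Then $\|\Gamma_{k,n}\|\le(1+\lambda_n^2)^{-k/2}\|G_n\|^2$, and
\begin{align}\label{eqGamma}
\sqrt n\,\theta_n^2\,\Gamma_{k,n}\to\Gamma_k\quad\text{in }L^2\text{ for every }k\ge1.
\end{align}
This is clear in case (i). In case (ii), $g_{j,n}=g_{-j,n}$ is real, so $(1-\mathrm ij\lambda_n)^{-k}$ may be replaced by $a_k(j\lambda_n)$. It remains to note that $t^2a_k(t)$ is bounded by $1$ and tends to $1$, $-1$, $0$ for $k=1$, $k=2$, $k\ge3$, as $t\to\infty$. In both cases $\Gamma\in\cB$, and $\Gamma\ne0$ because $\langle\Gamma_1,K\rangle>0$.

Let $b$ be simple. Apply Lemma~\ref{lemlag} to $f(u,u')=\theta_n^2\langle b_k,G_n(m_nu,\cdot)\otimes G_n(m_nu',\cdot)\rangle$. With \eqref{eqGamma}, this gives $\E_{C_n}T_n(b)\to\langle b,\Gamma\rangle$. As $\xi(C_n)\lesssim\theta_n^2\to0$, Proposition~\ref{propclt}(iii) yields
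\begin{align}\label{eqalt}
T_n(b)\dto N(\langle b,\Gamma\rangle,|b|^2)\quad\text{under }C_n.
\end{align}

Let $L_n$ be the density of $Q^n_{C_n}$. We claim that there are probability densities $\widetilde L_n$ with
\begin{align}\label{eqchi}
\E_\Pi|L_n-\widetilde L_n|\to0\qquad\text{and}\qquad\limsup\E_\Pi\widetilde L_n^2\le e^{|\Gamma|^2}.
\end{align}
Given \eqref{eqalt} and \eqref{eqchi}, apply Lemma~\ref{lemsecond} to $\widetilde L_n$ with $Z_n=T_n(b)/|b|$ and $\tau=\langle b,\Gamma\rangle/|b|$. Let $b\to\Gamma$, so that $\tau\to|\Gamma|$. In view of \eqref{eqnull}, this gives $L_n-\exp(T_n(\Gamma)-|\Gamma|^2/2)\to0$ in probability. Since $T_n(\Gamma)$ is tight, \eqref{eqLAN} follows.

\emph{Proof of \eqref{eqchi} in case (ii).} Lemma~\ref{lemruns} applies with $\theta=\theta_n\|G_n\|$. Here $\eta\to0$ and $n\theta_n^4\eta^4=(2\pi)^4$. Since $q$ has mean zero,
\[
\E[q_1\mid V_1,V_2]=\theta_n^2\Gamma_{1,n}(V_1,V_2),\qquad
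\big\|\E[q_1q_2\mid V_1,V_2,V_3]-\theta_n^2\Gamma_{2,n}(V_1,V_3)\big\|\lesssim\theta_n^3\eta^2 .
\]
By \eqref{eqGamma}, it follows that $n(c_1+c_2+6\theta^4\eta^5)\to\|\Gamma_1\|^2+\|\Gamma_2\|^2=|\Gamma|^2$.

\emph{Proof of \eqref{eqchi} in case (i).} Take $\widetilde L_n=L_n$. Let $\Theta$ and $\Theta'$ be independent walks with law $\widetilde P$, and mark functions of $\Theta'$ by a prime. Put $Z_i=(\Theta_i,\Theta_i')$ and $\gamma_n(t,t')=\langle G_n(t,\cdot),G_n(t',\cdot)\rangle$. The functions $\gamma_n$ are uniformly bounded and centered in each variable. With $A_n=n^{-1/2}\sum_i\gamma_n(Z_i)$, we have
\begin{align}\label{eqreplica}
\E_\Pi L_n^2=\E\Big[D_nD_n'\prod_i\Big(1+\frac{\gamma_n(Z_i)}{\sqrt n}\Big)\Big]
=\E\Big[D_nD_n'\exp\Big(A_n-\frac1{2n}\sum_i\gamma_n(Z_i)^2+O(n^{-1/2})\Big)\Big].
\end{align}
The chain $(Z_i)$ is stationary, and its transition density is bounded below uniformly in $n$. So it is geometrically $\phi$-mixing, uniformly in $n$. Independence of the two walks gives $\E\gamma_n(Z_1)\gamma_n(Z_{1+k})=\|\Gamma_{k,n}\|^2$. With $v_0=\lim\|\Gamma_{0,n}\|^2$, we obtain $\Var A_n\to v_0+2|\Gamma|^2$ and $n^{-1}\sum_i\gamma_n(Z_i)^2\to v_0$ in probability. Moreover, $A_n,W_n,W_n'$ are uncorrelated, because $\E[A_n\mid\Theta]=\E[A_n\mid\Theta']=0$.

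Let $\mathsf P$ be the transition operator of $(Z_i)$. The functions $F=\sum_{k\ge0}\mathsf P^k\gamma_n$ are uniformly bounded, and $\gamma_n=F-\mathsf PF$. Hence $\sqrt n(A_n,W_n,W_n')$ is, up to $O(1)$, a martingale with uniformly bounded increments. By mixing, the averages of its conditional covariances have variance $O(1/n)$. The martingale central limit theorem shows that $A_n,W_n,W_n'$ converge jointly to independent normal variables. Dropping the first and the last $\lfloor n^{1/3}\rfloor$ increments shows that they are also asymptotically independent of $(Z_1,Z_n)$.

By Lemma~\ref{lemphase}, $D_nD_n'$ is therefore uniformly bounded and asymptotically independent of $A_n$. It has mean one. Azuma's inequality gives $\sup_n\E e^{2A_n}<\infty$. We may thus pass to the limit in \eqref{eqreplica}, which gives $\exp\big((v_0+2|\Gamma|^2)/2-v_0/2\big)=e^{|\Gamma|^2}$.
\end{proof}

The last proof uses the following central limit theorem \citep[Proposition~3.2]{dJ87}. Let $W=\sum_{r<r'}W_{rr'}$, where $W_{rr'}=W_{r'r}$ is a function of the $r$-th and $r'$-th of a family of independent variables and has conditional mean zero given either of them. Consider the three sums, over distinct indices, of
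\[
\E W_{r_1r_2}^4,\qquad\E W_{r_1r_2}^2W_{r_1r_3}^2,\qquad\E W_{r_1r_2}W_{r_2r_3}W_{r_3r_4}W_{r_4r_1}.
\]
If each sum is $o((\Var W)^2)$, then $W/\sqrt{\Var W}\dto N(0,1)$.

\begin{proof}[Proof of Theorem \ref{thmboundary} for $\lambda=0$]
Write $\omega=\omega_n$ and $\rho_n=\tau r_n$.

\emph{The test.} Put $n'=\lceil n\omega^{-1/4}\rceil$, $s=\lceil(n/\omega)^{1/2}\rceil$ and $N=\lfloor(n-n')/s\rfloor$. Then $s\to\infty$, $N/\omega\to\infty$ and $Ns\sim n$. Let $\widehat F$ be the empirical distribution function of $V$ in the first $n'$ observations. Sort the next $Ns$ observations by $U$. In this proof, $U_{(i)}$ and $V_{[i]}$ refer to them. Divide them into consecutive blocks $I_1,\dots,I_N$ of size $s$, and put
\[
\Xi_r=\sqrt{6/s}\sum_{i\in I_r}\big(\1\{V_{[i]}\le\cdot\}-\widehat F\big)\in L^2(\widehat F).
\]
Let $\mathsf L$ be the matrix of the form $\sum_{r<N}(x_{r+1}-x_r)^2$. Its eigenvalues are $4\sin^2(\pi j/(2N))$ for $0\le j<N$, and its normalized eigenvectors have entries bounded by $\sqrt{2/N}$. Let $D$ be the positive part of the symmetric matrix $\mathrm{Id}-N^2\mathsf L/(5\omega^2)$. Then
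\begin{align}\label{eqD}
0\le D\le\mathrm{Id},\qquad(D^2)_{rr}\le D_{rr}\lesssim\frac\omega N,\qquad\tr D^2\sim\frac{8\sqrt5}{15\pi}\,\omega .
\end{align}
Define $[x,x']=\sum_{r\ne r'}D_{rr'}\langle x_r,x'_{r'}\rangle_{L^2(\widehat F)}$. This bilinear form has norm at most one. The statistic
\[
Z_n=[\Xi,\Xi]\big/\big(\tfrac45\tr D^2\big)^{1/2}
\]
depends only on the ranks. We show that $Z_n\dto N(0,1)$ under $\Pi$, and that
\begin{align}\label{eqsub}
\liminf P_{C_n}(Z_n>x)\ge\Phi(\tau-x)\quad\text{for all }x\in\R\text{ and all }C_n\in\cA_n .
\end{align}
This implies $\liminf\beta_n(\cA_n)\ge\Phi_\alpha(\tau)$.

Write $\xi=\xi(C_n)$. On $\cA_n$ we have $n\xi\gtrsim\sqrt\omega$. We use the pointwise version $h(u)(v)=\sqrt6(P(V\le v\mid U=u)-v)$. Condition on $\widehat F$ and the $U_{(i)}$, and decompose
\[
\Xi_r=x_r+y_r+\zeta_r,\qquad x_r=s^{-1/2}\sum_{i\in I_r}h(U_{(i)}),\qquad y_r=\sqrt{6s}\,(\mathrm{id}-\widehat F).
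\]
The $\zeta_r$ are conditionally independent and centered, with $\E\|\zeta_r\|^4\lesssim1$. Let $\Sigma_r$ be their covariance operators. In $L^2(\widehat F)$ we have $\sum\|x_r\|^2=O_P(n\xi)$ and $\sum\|y_r\|^2=O_P(\omega^{1/4})$. The term $[x+y,\zeta]$ has conditional mean zero and conditional variance $O_P(n\xi+\omega^{1/4})$. Hence
\begin{align}\label{eqdecomp}
[\Xi,\Xi]=[x,x]+[\zeta,\zeta]+o_P(n\xi+\sqrt\omega).
\end{align}
Under $\Pi$, this holds with $x=0$ and $\xi=0$.

\emph{The signal term.} Let $g(v)=\sum_{r,r'}D_{rr'}x_r(v)x_{r'}(v)\in[0,6n]$. By \eqref{eqD}, $[x,x]=\int g\de\widehat F+o_P(n\xi)$. Given the $U_{(i)}$, the integral $\int g\de\widehat F$ has mean $\int g\de v$. Its variance is at most $(6n/n')\int g\de v=O_P(\omega^{1/4}n\xi)=o_P((n\xi)^2)$. So, with norms now taken in $L^2(0,1)$,
\begin{align}\label{eqsignal}
[x,x]\ge\sum_r\|x_r\|^2-\frac{N^2}{5\omega^2}\sum_r\|x_{r+1}-x_r\|^2-o_P(n\xi).
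\end{align}
We have $\int\|h'\|^2\le\omega^2\xi$ and $\|h(u')-h(u)\|^2\le(u'-u)\int_u^{u'}\|h'\|^2$. Let $d_k^\pm(u)$ be the $k$-th smallest of the fractional parts $\{\pm(U_{(i)}-u)\}$. This is a uniform order statistic, with mean $k/(Ns+1)$ and standard deviation $O(\sqrt k/n)$. Since $s\to\infty$,
\begin{align*}
\sum_r\|x_{r+1}-x_r\|^2&\le\sum_i\|h(U_{(i+s)})-h(U_{(i)})\|^2\\
&\le\int\sum_{k\le s}(d_k^++d_k^-)(u)\,\|h'(u)\|^2\de u\le(1+o_P(1))\frac{s^2\omega^2\xi}n .
\end{align*}
Similarly, since $s\omega/n\to0$,
\begin{align*}
\sum_i\|h(U_{(i)})\|^2-\sum_r\|x_r\|^2&=\frac1s\sum_r\sum_{i<i'\in I_r}\|h(U_{(i)})-h(U_{(i')})\|^2\\
&\le s\int(d_s^++d_s^-)(u)\,\|h'(u)\|^2\de u=o_P(n\xi).
\end{align*}
Finally, $\sum_i\|h(U_{(i)})\|^2$ has mean $Ns\xi$ and variance at most $2n\xi$. Inserting these facts into \eqref{eqsignal} gives
\begin{align}\label{eqsignal2}
[x,x]\ge\big(\tfrac45-o_P(1)\big)n\xi .
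\end{align}
By \eqref{eqD} and the definition of $r_n$, we have $\frac45n\rho_n/(\frac45\tr D^2)^{1/2}\to\tau$.

\emph{The noise term.} The conditional variance of $[\zeta,\zeta]$ is $2\sum_{r\ne r'}D_{rr'}^2\tr(\Sigma_r\Sigma_{r'})\lesssim\omega$. If $\xi/\rho_n\to\infty$, then \eqref{eqsub} follows at once. Passing to subsequences, we may therefore assume that $\xi=O(\rho_n)$, and thus $\xi\to0$.

Let $\Sigma_0$ be the operator on $L^2(\widehat F)$ with kernel $6(v\wedge w-vw)$. Then $\tr\Sigma_0^2\to2/5$ in probability. The kernel of $\Sigma_r$ is the average over $i\in I_r$ of $6(F_i(v\wedge w)-F_i(v)F_i(w))$, where $F_i=\mathrm{id}+h(U_{(i)})/\sqrt6$. So the average over $r$ of the Hilbert--Schmidt norms of $\Sigma_r-\Sigma_0$ is $O_P(\sqrt\xi)$. By \eqref{eqD}, the conditional variance is $(\frac45+o_P(1))\tr D^2$.

Apply de Jong's theorem conditionally to $W_{rr'}=2D_{rr'}\langle\zeta_r,\zeta_{r'}\rangle$. The first two sums are $O(\sum_r(D^2)_{rr}^2)=O(\omega^2/N)$. Let $\mathsf M$ be the block operator with entries $\1\{r\ne r'\}D_{rr'}\Sigma_r^{1/2}\Sigma_{r'}^{1/2}$. The third sum is $16\tr\mathsf M^4$ minus the terms with $r_1=r_3$ or $r_2=r_4$, and these terms are again $O(\omega^2/N)$. The operator norm of $\mathsf M$ is bounded, so $\tr\mathsf M^4\lesssim\tr\mathsf M^2\lesssim\omega$. All three sums are thus $o(\omega^2)$, and
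\[
[\zeta,\zeta]\big/\big(\tfrac45\tr D^2\big)^{1/2}\dto N(0,1).
\]
Together with \eqref{eqdecomp} and \eqref{eqsignal2}, this proves the null limit and \eqref{eqsub}.

\emph{Optimality.} For an integer $J\ge2$, let $(p_j)_{j\ge1}$ be the probability weights proportional to $(1-j^2/J^2)_+$. Choose the largest $J$ with $\sum_jp_j(\pi j)^2\le\omega^2$. Then $J\sim\sqrt5\,\omega/\pi$ and $\sum_jp_j^2\sim6/(5J)$. Fix $L$ and put $\gamma_{jl}^2=\rho_np_j\kappa_l/\Lambda_L$. For independent uniform signs $\epsilon_{jl}$, let
\[
c_\epsilon(u,v)=1+\sum_{j<J}\sum_{l\le L}\epsilon_{jl}\gamma_{jl}\,e_j(u)e_l(v).
\]
By the Salem--Zygmund inequality, $\sup|c_\epsilon-1|=O_P((\rho_n\log J)^{1/2})=o_P(1)$. On the event $c_\epsilon\ge0$, the function $c_\epsilon$ is the density of a copula with spectrum $\rho_n\sum_jp_j\delta_{\pi j}$. This copula lies in $\cA_n$.

Condition the signs on this event. Let $L_n$ be the resulting mixture density of the full sample $(U_i,V_i)_{i\le n}$. For nonnegative $c_\epsilon$ and $c_{\epsilon'}$, we have $0\le\langle c_\epsilon,c_{\epsilon'}\rangle\le\exp(\sum\epsilon_{jl}\epsilon_{jl}'\gamma_{jl}^2)$. Hence
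\[
\E_\Pi L_n^2\le(1+o(1))\prod_{j,l}\cosh(n\gamma_{jl}^2)\le(1+o(1))\exp\Big(\frac{n^2\rho_n^2\sum_jp_j^2}{2\Lambda_L}\Big)\to\exp\Big(\frac{2\tau^2}{5\Lambda_L}\Big).
\]
As \eqref{eqsub} holds along every sequence in $\cA_n$, it also holds under the mixture. Apply Lemma~\ref{lemsecond} and let $L\to\infty$, so that $\Lambda_L\to2/5$. This gives $\limsup\beta_n(\cA_n)\le\Phi_\alpha(\tau)$.
\end{proof}

\end{document}
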